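\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\sbf}{{\mathbf{s}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}

\title{Shooting approach to second species periodic solutions of the 3 body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Bolotin and Negrini says that a nondegenerate periodic collision chain of two Kepler problems is shadowed by periodic solutions of the plane 3 body problem with two masses of order $\mu$. We give a short elementary proof. An exact identity for the asymptotic velocity of the osculating hyperbola reduces each near collision to Gronwall's inequality, and Brouwer's theorem closes the orbit. No invariant manifolds or Shilnikov type lemma are needed. The shadowing error is $O(\mu|\ln\mu|)$. We show that this order is optimal for every chain, so the error $O(\mu)$ in the original statement has to be corrected.
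\end{abstract}

\section{Introduction}

Two bodies with masses $\mu\alpha_1$ and $\mu\alpha_2$, where $\alpha_1+\alpha_2=1$ and $\mu>0$ is small, move in the plane $\R^2=\C$ around a body of unit mass. Their heliocentric positions $q_1,q_2\in U=\C\setminus\{0\}$ and scaled momenta $p_1,p_2$ obey the system $(H_\mu)$ with Hamiltonian
$$
H_\mu=\sum_{l=1}^2\left(\frac{|p_l|^2}{2\alpha_l}-\frac{\alpha_l}{|q_l|}\right)
+\mu\left(\frac{|p_1+p_2|^2}{2}-\frac{\alpha}{|q_1-q_2|}\right),
\qquad \alpha=\alpha_1\alpha_2 .
$$
The angular momentum $G=iq_1\cdot p_1+iq_2\cdot p_2$ is conserved; the dot denotes the real scalar product. System $(H_0)$ is a pair of independent Kepler problems. It is smooth on the set $\Delta=\{q\in U^2:q_1=q_2\}$, where the perturbation is infinite. Poincar\'e's second species solutions \cite{Poincare} are periodic solutions which tend, as $\mu\to0$, to trajectories of $(H_0)$ with corners on $\Delta$. These limits are called collision chains.

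For restricted problems, second species solutions have been studied by matched asymptotics \cite{Perko} and by analysis of the saddle which appears after Levi-Civita regularization \cite{Henrard,MN,BM,Bol:shadow}; see \cite{GLS} for recent results. The shadowing theorem for the nonrestricted problem is due to Bolotin and Negrini \cite{BN}. Their proof was completed in \cite{BN2} and extended to general Newtonian singularities in \cite{Bol:bill}. It turns $\Delta$ into a normally hyperbolic manifold of equilibria, and solves a boundary value problem near this manifold by a generalized Shilnikov lemma, with estimates of derivatives uniform in $\mu$. The periodic orbit is then a critical point of a discrete action.

Our aim is to prove this theorem using only the inverse function theorem, Gronwall's inequality and Brouwer's fixed point theorem. There are two simplifications. First, we solve an initial value problem starting at the closest approach of the small bodies, and replace their relative velocity by the asymptotic velocity $W$ of the osculating hyperbola. In the new variables the equations differ from those of $(H_0)$ by $O(\mu/|q_1-q_2|)$, and the integral of this error is $O(\mu|\ln\mu|)$. Second, we join the resulting arcs by a fixed point argument which needs no derivatives for $\mu>0$.

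\begin{rem}
Several ingredients are classical. Describing an encounter by the asymptotic velocities of a hyperbola is the basis of the patched conic approximation and of \"Opik's theory \cite{Opik}. Shooting forward and backward from encounters to matching points is common in numerical mission design, see e.g.\ \cite{SF}. Using first integrals to remove dependent periodicity conditions goes back to Poincar\'e. What we add is the observation that $W$ gives a uniform error bound through the whole encounter, and that this bound suffices for the theorem.
\end{rem}

\section{Main results}

We use Jacobi's variables $z=(x,y,u,w)$, where
$$
x=\alpha_1q_1+\alpha_2q_2,\quad y=p_1+p_2,\quad u=q_2-q_1,\quad w=p_2/\alpha_2-p_1/\alpha_1 .
$$
With $V(x,u)=\alpha_1|x-\alpha_2u|^{-1}+\alpha_2|x+\alpha_1u|^{-1}$ we have
$$
H_\mu=\frac{(1+\mu)|y|^2}{2}+\alpha\left(\frac{|w|^2}{2}-\frac{\mu}{|u|}\right)-V,
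\qquad G=ix\cdot y+\alpha\, iu\cdot w .
$$
The equations of motion are
\begin{equation}\label{eq:motion}
\dot x=(1+\mu)y,\quad \dot y=V_x,\quad \dot u=w,\quad
\dot w=f-\frac{\mu u}{|u|^3},\qquad f=V_u/\alpha .
\end{equation}
Let $\phi_\mu^t$ be their flow. For $\mu>0$ we continue solutions through double collisions $u=0$ by Levi-Civita regularization, as in \cite{BN}.

We recall the definitions of \cite{BN}. A {\it collision chain periodic modulo rotation} is a continuous curve $\gamma:\R\to U^2$ with $\gamma(t+T)=e^{i\Phi}\gamma(t)$, together with moments $0=t_1<\dots<t_{n+1}=T$, such that:
\begin{itemize}
\item $\gamma(t_j)\in\Delta$, and $\gamma|_{[t_j,t_{j+1}]}$ is a trajectory of $(H_0)$;
\item $y$ and $H_0$ have no jumps at the moments $t_j$.
\end{itemize}
The chain is {\it periodic} if $\Phi=0$. The functions $H_0$ and $G$ take constant values $E$ and $G^*$ along $\gamma$, and the relative velocities $w_j^\pm=w(t_j\pm0)$ satisfy $|w_j^+|=|w_j^-|$. The first two conditions below are part of the definition of a chain. The third is assumed only where stated.

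\medskip
\noindent{\bf Direction change condition.} $w_j^+\ne w_j^-$ for all $j$.

\medskip
\noindent{\bf No early collisions condition.} $u(t)\ne0$ on each interval $(t_j,t_{j+1})$.

\medskip
\noindent{\bf No return condition.} $w_j^+\ne-w_j^-$ for all $j$.

\medskip

Let $\hat\Omega$ be the Hilbert manifold of triples $\omega=(\sbf,\sigma,\varphi)$, where $\varphi\in\R$, $\sbf=(s_1,\dots,s_n)\in\R_+^n$, and $\sigma=(\sigma_1,\dots,\sigma_n)$ satisfies
$$
\sigma_j\in W^{1,2}([0,1],U^2),\qquad \sigma_j(1)=\sigma_{j+1}(0)\in\Delta,
\qquad \sigma_{n+1}=e^{i\varphi}\sigma_1 .
$$
Let $\Omega\subset\hat\Omega$ be given by $\varphi=0$. Denote by $L_\mu$ the Lagrangian of $(H_\mu)$ and put
\begin{equation}\label{eq:action}
\calA(\omega)=\sum_{j=1}^n s_j\int_0^1\big(L_0(\sigma_j,\sigma_j'/s_j)+E\big)\,dr-G^*\varphi .
\end{equation}
The chain $\gamma$ defines a critical point $\omega^*=(\sbf^*,\sigma^*,\Phi)$ of $\calA$, with $s_j^*=t_{j+1}-t_j$ and $\sigma_j^*(r)=\gamma(t_j+rs_j^*)$. The infinitesimal rotation $(0,i\sigma^*,0)$ lies in the kernel of $d^2\calA(\omega^*)$. We call $\gamma$ {\it $(E,G)$-nondegenerate} if this vector spans the kernel. A periodic chain is {\it $E$-nondegenerate} if the same is true for $\calA|_\Omega$. These are the two notions of nondegeneracy modulo symmetry in \cite{BN}, with time translations factored out.

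Throughout the paper
$$
\eps=\mu|\ln\mu| .
$$

\begin{thm}\label{thm:E}
Suppose that the $T$-periodic collision chain $\gamma$ is $E$-nondegenerate. For every sufficiently small $\mu>0$, system $(H_\mu)$ has a $T_\mu$-periodic trajectory $\gamma_\mu$ of energy $E$ such that
\begin{equation}\label{eq:shadow}
T_\mu=T+O(\eps),\qquad \max_{0\le t\le T}|\gamma_\mu(t)-\gamma(t)|=O(\eps).
\end{equation}
Under the no return condition $\gamma_\mu$ is free of collisions. More precisely, there are constants $0<a<b$ and moments $t_j^\mu=t_j+O(\eps)$ such that
\begin{equation}\label{eq:dist}
a\mu\le\min_t d(\gamma_\mu(t),\Delta)\le d(\gamma_\mu(t_j^\mu),\Delta)\le b\mu,
\qquad j=1,\dots,n.
\end{equation}
\end{thm}

\begin{thm}\label{thm:EG}
Suppose that the collision chain $\gamma$, periodic modulo rotation, is $(E,G)$-nondegenerate. For every sufficiently small $\mu>0$, system $(H_\mu)$ has a trajectory $\gamma_\mu$ of energy $E$ and angular momentum $G^*$ which satisfies (\ref{eq:shadow}) and
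$$
\gamma_\mu(t+T_\mu)=e^{i\Phi_\mu}\gamma_\mu(t),\qquad \Phi_\mu=\Phi+O(\eps).
$$
Under the no return condition it also satisfies (\ref{eq:dist}).
\end{thm}

These are Theorems 2.1 and 2.2 of \cite{BN}, with the same hypotheses and one correction. The 2011 text has $O(\mu)$ in place of $O(\eps)$, and accordingly does not distinguish $t_j^\mu$ from $t_j$. The later papers \cite{BN2,Bol:bill} have the logarithm, as we do. The statement without it is false for every chain:

\begin{prop}\label{prop:sharp}
For any collision chain $\gamma$ there is $C>0$ such that for small $\mu>0$:
\begin{itemize}
\item Every trajectory $\tilde\gamma:[0,T]\to U^2$ of $(H_\mu)$ satisfies $\max|\tilde\gamma-\gamma|\ge\eps/C$.
\item The orbits constructed in the proof of Theorem \ref{thm:E} satisfy $T_\mu-T\ge\eps/C$.
\end{itemize}
\end{prop}

In section \ref{sec:proof} we state a local result, Lemma \ref{lem:pass}, and deduce both theorems from it. The lemma is proved in section \ref{sec:Levi}. Proposition \ref{prop:sharp}, which is not used for the theorems, is proved in section \ref{sec:sharp}.

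\begin{rem}
The arcs of the chain need not be elliptic, and their ends may be conjugate. On the other hand, the methods of \cite{BN2,Bol:bill} give information beyond the two theorems, such as smooth dependence on $\mu$, multipliers and hyperbolic sets. We do not address these questions.
\end{rem}

\section{Proof of Theorems \ref{thm:E} and \ref{thm:EG}}
\label{sec:proof}

A corner of a chain is described by a point of the 7-dimensional manifold
$$
\calC=\{c=(x,y,w^-,w^+)\in U\times\C^3:\ |w^-|=|w^+|,\ w^-\ne w^+\}.
$$
Put $z^\pm(c)=(x,y,0,w^\pm)$, and let
$$
z_0(t,c)=\phi_0^t(z^\pm(c)),\qquad \pm t>0,
$$
be the broken solution of $(H_0)$ with this corner. Both $H_0$ and $G$ are constant along it. The next lemma rounds off the corner.

\begin{lem}\label{lem:pass}
Let $c^*\in\calC$ and let $\delta>0$ be sufficiently small. There is a neighborhood $N$ of $c^*$ such that for small $\mu>0$ and all $c\in N$ system $(H_\mu)$ has a solution $z_\mu(t,c)$, $|t|\le\delta$, with the following properties, uniform in $c$ and $t$:
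\begin{itemize}
\item $z_\mu(\pm\delta,c)$ is continuous in $c$ and equals $z_0(\pm\delta,c)+O(\eps)$.
\item The positions $(x,u)$ of $z_\mu(t,c)$ and $z_0(t,c)$ differ by $O(\eps)$.
\item The minimum of $|u|$ along $z_\mu(t,c)$ is
\begin{equation}\label{eq:peri}
|u(0)|=\frac{\mu}{|w^+|^2}\left(\frac{2|w^+|}{|w^+-w^-|}-1\right).
\end{equation}
\end{itemize}
\end{lem}

Let $c_1^*,\dots,c_n^*$ be the corners of $\gamma$. Fix $\delta<\frac12\min s_j^*$ so small that Lemma \ref{lem:pass} applies to all of them, and that $d|u|/dt<0$ at the point $\zeta_j\in\R^8$ reached by the chain at time $t_{j+1}-\delta$.

The differentials $dH_0$ and $dG$ are independent at $\zeta_j$. Indeed, the Hamiltonian vector field of $G$ is nonzero and preserves $|u|$, while that of $H_0$ changes $|u|$. Choose a linear map $\pi_j:\R^8\to\R^6$ such that $(H_0,G,\pi_j)$ has invertible derivative at $\zeta_j$. By the inverse function theorem with a parameter, for all small $\mu\ge0$ the functions
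\begin{equation}\label{eq:coord}
(H_\mu,G,\pi_j)
\end{equation}
are coordinates on a neighborhood of $\zeta_j$ independent of $\mu$.

Our unknowns are the corners $c_j=(x_j,y_j,\dots)\in\calC$, the times of flight, the phase and the angular momentum:
$$
\theta=(c_1,\dots,c_n,\sbf,\varphi,g)\quad\mbox{near}\quad
\theta^*=(c_1^*,\dots,c_n^*,\sbf^*,\Phi,G^*).
$$
We impose two constraints, the first of which removes rotations:
\begin{equation}\label{eq:slice}
ix_1^*\cdot x_1=0,\qquad
\begin{cases}
\varphi=0&\mbox{for Theorem \ref{thm:E}},\\
g=G^*&\mbox{for Theorem \ref{thm:EG}}.
\end{cases}
\end{equation}
Then $\theta$ ranges over a manifold $\Theta$ of dimension $8n$.

For small $\mu\ge0$ we compare the end $A_j$ of the arc leaving the $j$-th encounter with the beginning $B_j$ of the next encounter:
$$
A_j=\phi_\mu^{s_j-2\delta}(z_\mu(\delta,c_j)),\qquad
B_j=\begin{cases}
z_\mu(-\delta,c_{j+1}),& j<n,\\
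e^{i\varphi}z_\mu(-\delta,c_1),& j=n.
\end{cases}
$$
Both points are close to $\zeta_j$. By the conservation laws and rotation invariance,
\begin{equation}\label{eq:cons}
H_\mu(B_j)=H_\mu(A_{j+1}),\qquad G(B_j)=G(A_{j+1}),
\end{equation}
with indices modulo $n$. Define $F_\mu:\Theta\to\R^{8n}$ by
$$
F_\mu(\theta)=\big(H_\mu(A_j)-E,\ G(A_j)-g,\ \pi_j(A_j-B_j)\big)_{j=1}^n .
$$
If $F_\mu(\theta)=0$, then by (\ref{eq:cons}) the points $A_j$ and $B_j$ have the same coordinates (\ref{eq:coord}), so $A_j=B_j$ for all $j$.

The map $F_0$ is smooth and $F_0(\theta^*)=0$. Since there are no early collisions, $H_\mu$ is a regular perturbation of $H_0$ near the arcs $\gamma([t_j+\delta,t_{j+1}-\delta])$. Hence, by Lemma \ref{lem:pass}, $F_\mu$ is continuous on a neighborhood of $\theta^*$ independent of $\mu$, and there
\begin{equation}\label{eq:close}
F_\mu=F_0+O(\eps).
\end{equation}

\begin{lem}\label{lem:nondeg}
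The derivative $DF_0(\theta^*)$ is invertible.
\end{lem}

\begin{proof}
Let $\theta(\lambda)$ be a smooth curve in $\Theta$ with $\theta(0)=\theta^*$ and $F_0(\theta(\lambda))=O(\lambda^2)$. We must show that its tangent vector at $\lambda=0$ vanishes.

By (\ref{eq:coord}) and (\ref{eq:cons}), $A_j-B_j=O(\lambda^2)$. Applying $\phi_0^\delta$, we get
$$
\phi_0^{s_j}(z^+(c_j))=z^-(c_{j+1})+O(\lambda^2),\qquad c_{n+1}=e^{i\varphi}c_1 .
$$
Let $\sigma_j(r)$ be the position $q$ of $\phi_0^{rs_j}(z^+(c_j))$, plus the term linear in $r$ and of size $O(\lambda^2)$ which makes $\sigma_j(1)=(x_{j+1},x_{j+1})$. This defines a smooth curve $\omega(\lambda)=(\sbf,\sigma,\varphi)$ through $\omega^*$, lying in $\Omega$ for Theorem \ref{thm:E} and in $\hat\Omega$ for Theorem \ref{thm:EG}.

Write $p$ for the momentum along $\sigma_j$. The first variation of (\ref{eq:action}) is
\begin{align*}
d\calA={}&\sum_{j=1}^n\int_0^1\big((s_j\partial_qL_0-p')\cdot d\sigma_j+(E-H_0)\,ds_j\big)\,dr\\
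&+\sum_{j=1}^n p\cdot d\sigma_j\Big|_{r=0}^{r=1}-G^*d\varphi .
\end{align*}
At $\omega(\lambda)$ the equations of motion and the equation $H_0=E$ hold up to $O(\lambda^2)$, so the first line is $O(\lambda^2)$. Up to $O(\lambda^2)$, the second line equals
$$
\sum_{j=1}^n(y_{j+1}\cdot dx_{j+1}-y_j\cdot dx_j)-G^*d\varphi=(ix_1\cdot y_1-G^*)\,d\varphi,
$$
because $y_{n+1}=e^{i\varphi}y_1$ and $dx_{n+1}=e^{i\varphi}(dx_1+ix_1\,d\varphi)$. Here $ix_1\cdot y_1=G(A_1)=g+O(\lambda^2)$, and $(g-G^*)\,d\varphi=0$ in both cases of (\ref{eq:slice}). Thus $d\calA(\omega(\lambda))=O(\lambda^2)$ on $\Omega$, respectively on $\hat\Omega$.

It follows that $\partial_\lambda\omega(0)$ lies in the kernel of the Hessian. By nondegeneracy it is a multiple of $(0,i\sigma^*,0)$, and the constraint $ix_1^*\cdot x_1=0$ makes it zero. So $\sbf$, $\varphi$ and all $\sigma_j$ have zero $\lambda$-derivative at $\lambda=0$. Since $\sigma_j$ is smooth in $(r,\lambda)$, the same holds for the end velocities $\sigma_j'(0)/s_j$ and $\sigma_j'(1)/s_j$. Hence it holds for all $c_j$, and then for $g$.
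\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:E} and \ref{thm:EG}]
Take coordinates on $\Theta$ with origin at $\theta^*$. By Lemma \ref{lem:nondeg} and (\ref{eq:close}), the continuous map
$$
S(\theta)=\theta-DF_0(0)^{-1}F_\mu(\theta)
$$
satisfies $|S(\theta)|\le C(|\theta|^2+\eps)$ with $C$ independent of $\mu$. For small $\mu$ it maps the ball $|\theta|\le2C\eps$ into itself. By Brouwer's theorem it has a fixed point in this ball, and this point is a zero of $F_\mu$.

Thus $A_j=B_j$ for all $j$. Put
$$
t_j^\mu=s_1+\dots+s_{j-1},\qquad T_\mu=s_1+\dots+s_n,\qquad \Phi_\mu=\varphi .
$$
The encounters $z_\mu(t-t_j^\mu,c_j)$ and the arcs following them form one solution on $[-\delta,T_\mu-\delta]$, with energy $E$ and angular momentum $g$. Its final state is the initial state rotated by $\Phi_\mu$. So it extends to a trajectory with $\gamma_\mu(t+T_\mu)=e^{i\Phi_\mu}\gamma_\mu(t)$. By (\ref{eq:slice}), $\Phi_\mu=0$ in Theorem \ref{thm:E} and $g=G^*$ in Theorem \ref{thm:EG}.

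The parameters $c_j,s_j,\varphi$ are within $O(\eps)$ of those of the chain, and $\gamma$ is Lipschitz. So (\ref{eq:shadow}) follows from Lemma \ref{lem:pass} during the encounters, and from regular dependence on parameters between them.

Finally, $d(q,\Delta)=|u|/\sqrt2$, and between the encounters $|u|$ is bounded below independently of $\mu$. The no return condition says that the bracket in (\ref{eq:peri}) is positive at each $c_j^*$. This gives (\ref{eq:dist}).
\end{proof}

\section{Levi-Civita regularization}
\label{sec:Levi}

It remains to prove Lemma \ref{lem:pass}. Where the Kepler energy of the relative motion is positive, define $k>0$ by $k^2=|w|^2-2\mu/|u|$. By (\ref{eq:motion}), $k\dot k=w\cdot f$. Make the Levi-Civita substitution
$$
u=\xi^2,\qquad w=\eta/\bar\xi,\qquad dt=2|u|\,d\tau,
$$
and denote $d/d\tau$ by a prime. Equations (\ref{eq:motion}) become
\begin{equation}\label{eq:LC}
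\begin{gathered}
\xi'=\eta,\qquad \eta'=k^2\xi+2|u|\bar\xi f,\qquad k'=2(\xi\eta)\cdot f/k,\\
x'=2(1+\mu)|u|y,\qquad y'=2|u|V_x,
\end{gathered}
\end{equation}
and the definition of $k$ becomes
\begin{equation}\label{eq:level}
|\eta|^2-k^2|\xi|^2=2\mu .
\end{equation}
Since $|u|=|\xi|^2$, system (\ref{eq:LC}) is smooth at $\xi=0$. The left side of (\ref{eq:level}) is a first integral, and solutions on the level (\ref{eq:level}) are the regularized solutions of $(H_\mu)$. The functions $H_\mu$ and $G$ are smooth in $(x,y,\xi,\eta,k)$, so they are conserved through collisions.

\medskip
\noindent{\bf Initial condition.}
For $c=(x,y,w^-,w^+)$ near $c^*$ choose square roots $\chi_\pm$, continuous in $c$, such that
$$
\chi_\pm^2=\pm\frac{4\mu\, w^\pm}{|w^+-w^-|}.
$$
Since $|w^+|=|w^-|$, we have $|\chi_+|=|\chi_-|$ and
$$
2(\chi_+\cdot\chi_-)^2=|\chi_+|^2|\chi_-|^2+\chi_+^2\cdot\chi_-^2=8\mu^2 .
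$$
Fix the signs so that $\chi_+\cdot\chi_-=2\mu$. Let $z_\mu(t,c)$ be given by the solution of (\ref{eq:LC}) which at $t=\tau=0$ has the prescribed $x,y$ and
$$
k=|w^+|,\qquad \eta+k\xi=\chi_+,\qquad \eta-k\xi=\chi_- .
$$
Then (\ref{eq:level}) holds and $\xi(0)\cdot\eta(0)=0$. Moreover $|u(0)|=|\chi_+-\chi_-|^2/4k^2$, which is the value (\ref{eq:peri}). Time reversal takes this initial condition to the one for $(x,-y,-w^+,-w^-)$. Hence it is enough to consider $t\ge0$.

\medskip
\noindent{\bf Duration of the encounter.}
Let $\kappa>0$ be the value of $|w^+|$ at $c^*$. In the space of $(x,y,u,k)$ take a closed ball $K$ with center $(x^*,y^*,0,\kappa)$, so small that on it $V$ is smooth, $k\ge\kappa/2$ and $k^2+u\cdot f\ge\kappa^2/4$. Take $\delta$, and then $N$, so small that along $z_0(t,c)$, $0<t\le\delta$, the point $(x,y,u,|w|)$ stays in the concentric ball of half the radius, and $|u(\delta)|\ge\kappa\delta/2$.

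For small $\mu$ the solution $z_\mu$ starts inside $K$. While it stays there, (\ref{eq:LC}) and (\ref{eq:level}) show that $\rho=|u|=|\xi|^2$ satisfies
$$
\rho''=4\mu+4(k^2+u\cdot f)\rho\ge4\mu+\kappa^2\rho,\qquad \rho'(0)=0 .
$$
Therefore for $\tau>0$
\begin{equation}\label{eq:grow}
\rho'=2\,\xi\cdot\eta=2\,u\cdot w>0,\qquad \rho\ge4\mu\kappa^{-2}(\cosh\kappa\tau-1).
\end{equation}
By (\ref{eq:level}), $\eta$ is bounded over $K$, so the solution exists until it reaches $\partial K$. By (\ref{eq:grow}) this first happens at some $\hat\tau=O(|\ln\mu|)$. For the corresponding time $\hat t$,
\begin{equation}\label{eq:int}
\int_0^{\hat t}\frac{\mu}{|u|}\,dt=2\mu\hat\tau=O(\eps).
\end{equation}

\medskip
\noindent{\bf Asymptotic velocity.}
On $[0,\hat t\,]$ put
$$
\chi=\eta+k\xi,\qquad W=k\chi/\bar\chi,\qquad P=\xi\chi=|u|w+ku .
$$
Since $\xi\cdot\eta=u\cdot w\ge0$, we have $|\chi|^2\ge|\eta|^2\ge2\mu$, and for $t>0$
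\begin{equation}\label{eq:P}
|P|\ge k|u|,\qquad |P|\ge|u||w| .
\end{equation}
In particular $W$ is continuous, $|W|=k$ and $W(0)=w^+$. By (\ref{eq:level}),
\begin{equation}\label{eq:W}
w-W=\frac{\eta\bar\chi-k\chi\bar\xi}{\bar\xi\bar\chi}=\frac{2\mu}{\bar P}.
\end{equation}
Equations (\ref{eq:LC}) give $\chi'=k\chi+2|u|(\bar\xi f+\dot k\xi)$. Hence $P'=\chi^2+2|u|R$, that is,
$$
\dot P=\frac{P^2}{2|u|u}+R,\qquad\mbox{where}\quad R=|u|f+\dot ku .
$$
When we differentiate (\ref{eq:W}), the singular force cancels:
\begin{equation}\label{eq:dW}
\dot W=\dot w+\frac{\mu}{|u|\bar u}+\frac{2\mu\bar R}{\bar P^2}=f+\frac{2\mu\bar R}{\bar P^2}.
\end{equation}
From $|\dot k|\le|w||f|/k$ and (\ref{eq:P}) we get $|R|\le2|P||f|/k$. So (\ref{eq:P})--(\ref{eq:dW}) yield
\begin{equation}\label{eq:err}
|\dot u-W|\le\frac{2\mu}{k|u|},\qquad |\dot W-f|\le\frac{4\mu|f|}{k^2|u|}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:pass}]
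Let $X(x,y,u,w)=(y,V_x,w,f)$ be the vector field of $(H_0)$. It is Lipschitz on the set where $(x,y,u,|w|)\in K$. By (\ref{eq:motion}), (\ref{eq:err}) and (\ref{eq:peri}), the continuous curve $Z=(x,y,u,W)$ satisfies
$$
\dot Z=X(Z)+O(\mu/|u|)\quad\mbox{for }0<t\le\hat t,\qquad Z(0)=z^+(c)+O(\mu).
$$
Gronwall's inequality and (\ref{eq:int}) give
\begin{equation}\label{eq:Gron}
Z(t)=z_0(t,c)+O(\eps),\qquad 0<t\le\min(\delta,\hat t\,).
\end{equation}
Since $k=|W|$, for small $\mu$ the point $(x,y,u,k)$ is interior to $K$ on this whole interval. Hence $\hat t>\delta$.

The second assertion of the lemma now follows from (\ref{eq:Gron}), and the third from (\ref{eq:grow}). At $t=\delta$ the distance $|u|$ is bounded away from zero. So $w=W+O(\mu)$ there, and $z_\mu(\delta,c)=z_0(\delta,c)+O(\eps)$. Also $dt/d\tau>0$ there, so the value of $\tau$ at which $t=\delta$ is continuous in $c$. Hence so is $z_\mu(\delta,c)$.
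\end{proof}

This completes the proof of Theorems \ref{thm:E} and \ref{thm:EG}.

\section{Proof of Proposition \ref{prop:sharp}}
\label{sec:sharp}

\noindent{\bf Shadowing error.}
Let $m=\max|\tilde\gamma-\gamma|$. We may assume that $m\le\eps$. Let $u$ and $\tilde u$ be the relative positions along $\gamma$ and $\tilde\gamma$, and let $\kappa=|w_1^+|$. Fix $\delta\in(0,t_2)$ such that $|u(t)-tw_1^+|\le\kappa t/4$ on $[0,\delta]$. Since $\eps=o(\sqrt\mu)$, for small $\mu$ we have $|\tilde u(t)-tw_1^+|\le\kappa t/2$ on $I=[\sqrt\mu,\delta]$.

The function $D=w_1^+\cdot(\tilde u-u)$ is $O(m)$. By (\ref{eq:motion}), on $I$ it satisfies
$$
-\ddot D=\mu\frac{w_1^+\cdot\tilde u}{|\tilde u|^3}+O(m)\ge\frac{4\mu}{27\kappa t^2}+O(m).
$$
Multiply by $\psi(t)=d(t,\partial I)$ and integrate over $I$. If $t_0$ is the midpoint of $I$, then
$$
\int_I\psi\ddot D\,dt=D(\sqrt\mu)-2D(t_0)+D(\delta)=O(m),\qquad
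\int_I\frac{\psi}{t^2}\,dt=\frac12|\ln\mu|+O(1).
$$
Hence $\eps\le Cm$.

\medskip
\noindent{\bf Period.}
Let $J_\mu=\int p\cdot\dot q\,dt=\int(L_\mu+E)\,dt$ be the action of $\gamma_\mu$ over a period, and let $J_0=\calA(\omega^*)$ be that of $\gamma$. Along both curves $p\cdot q=x\cdot y+\alpha\,u\cdot w$ is continuous and periodic. By homogeneity of the potential, its derivative is $p\cdot\dot q/2+E$. Therefore $J_\mu=-2ET_\mu$ and $J_0=-2ET$; in particular $E<0$.

Cut $\gamma_\mu$ at the moments $t_j^\mu$ and rescale the pieces to $[0,1]$. By (\ref{eq:peri}), the resulting triple $\omega_\mu$ is $O(\mu)$-close in $W^{1,2}$ to a point of $\Omega$, and formula (\ref{eq:action}) still defines $\calA(\omega_\mu)$. In the notation of section \ref{sec:Levi}, (\ref{eq:level}) and (\ref{eq:grow}) give $|\chi|^2\ge2\mu+2k^2\rho\ge2\mu\cosh\kappa\tau$. So by (\ref{eq:W}),
$$
\int_0^\delta|w-W|^2\,dt\le\int_0^{\hat\tau}\frac{8\mu^2}{|\chi|^2}\,d\tau=O(\mu).
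$$
Together with (\ref{eq:Gron}) and the same estimates for $t<0$, this shows that $\omega_\mu$ is $O(\sqrt\mu)$-close to $\omega^*$ in $W^{1,2}$. Since $\omega^*$ is a critical point on $\Omega$, we obtain $\calA(\omega_\mu)=J_0+O(\mu)$.

Along $\gamma_\mu$ the velocity $\dot x$ is bounded, so $L_\mu=L_0+\mu\alpha/|u|+O(\mu)$. Thus
$$
2|E|(T_\mu-T)=J_\mu-J_0=\mu\alpha\int_0^{T_\mu}\frac{dt}{|u|}+O(\mu).
$$
By (\ref{eq:shadow}), $|u(t)|=O(t+\eps)$ on $[0,\delta]$. Hence the last integral is at least a positive constant times $|\ln\mu|$. \qed

\end{document}
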